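\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the restricted isometry property for matrices
with independent columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamczak, Litvak, Pajor and Tomczak-Jaegermann proved that an
$n\times N$ matrix with independent sub-exponential columns of length
close to $\sqrt n$ has, after normalization, the restricted isometry
property of order $m\sim n/\log^2(eN/n)$. Its columns therefore
generate an $m$-neighborly polytope. We give a short elementary proof of
their theorem, and of the underlying estimate for $\psi_r$ columns in
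the whole range $0<r\le2$. A sparse vector is rounded to an integer
point, and the columns are revealed one by one in decreasing order of
their coefficients. One union bound and one summation by parts then
replace decoupling, dyadic decompositions and approximation by nets. The
argument also gives explicit constants, somewhat better probability
bounds and a better dependence on the $\psi_r$ norm.
\end{abstract}

\section{Introduction}

Fix integers $1\le m\le n\le N$ and an $n\times N$ matrix $A$ with
columns $X_1,\dots,X_N$. Two polytopes are attached to it,
$$
K^+(A)={\rm conv}\{X_1,\dots,X_N\},\qquad
K(A)={\rm conv}\{\pm X_1,\dots,\pm X_N\}.
$$
A polytope is \emph{$m$-neighborly} when every choice of fewer than $m$
vertices spans a face. A symmetric polytope is
\emph{$m$-centrally-neighborly} when this holds for the choices without
an antipodal pair. By results of Cand\`es \cite{Can} and Donoho
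\cite{Don}, $K^+(A)$ and $K(A)$ have these respective properties as soon
as $A/\sqrt n$ nearly preserves the length of all vectors with at most
$2m$ non-zero coordinates. This is the \emph{restricted isometry
property} (RIP). It also guarantees the recovery of sparse vectors by
$\ell_1$ minimization.

Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT} established
the RIP for independent random columns under two assumptions:
\begin{itemize}
\item the one-dimensional marginals of the $X_i$ are uniformly $\psi_r$,
for some $1\le r\le2$;
\item with high probability, all the lengths $|X_i|$ are close to
$\sqrt n$.
\end{itemize}
They showed that one can then take $m$ of order $n/\log^{2/r}(eN/n)$.
The second assumption controls the diagonal of the Gram matrix. The
difficulty is to bound the off-diagonal form
$$
D(z)=\sum_{i\ne j}z_iz_j\langle X_i,X_j\rangle
$$
uniformly over $m$-sparse unit vectors, which is done in
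\cite[Theorem 5.1]{ALPT} for all $0<r\le2$. The purpose of this note is
to give a simple proof of that theorem. We also derive its consequences
for the RIP and for neighborliness.

The proof in \cite{ALPT} develops the method of \cite{ALPT0}, which has
its roots in work of Bourgain \cite{Bou}. It cuts $z$ into dyadic blocks
and chooses a net with its own parameters for each block. The
interactions inside a block, which require decoupling, and those between
blocks are estimated separately, and an approximation step returns from
the nets to the sphere. An exposition of the $\psi_1$ result of
\cite{ALPT0} is given in \cite{Tal}. Later arguments, due to Mendelson
and Paouris \cite{MP}, Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann
\cite{GLPT}, and Tikhomirov \cite{Tik}, reach much heavier tails (see
also \cite{BM}). They decouple the form and run a recursion on the
sparsity, with a net at each step. For columns of exactly equal length,
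bounds over arbitrary sets have been obtained through generic chaining
in \cite{PV} (for $r=2$) and \cite{DHUW}.

The proof given here has three steps.
\begin{itemize}
\item Since $D$ is affine in each variable, $\sqrt m\,z$ can be rounded
to an integer vector without decreasing $|D|$. There is no error term to
estimate.
\item We reveal the columns in decreasing order of the moduli of their
coefficients, and test each column in the direction of the sum formed so
far. The first $k$ tests involve only an integer vector with $k$
non-zero coordinates. Counting these vectors controls all the partial
sums of the $r$-th powers of the tests.
\item The moduli decrease, so summation by parts turns this into a bound
for $D$.
\end{itemize}
The only probabilistic tools are conditioning and Markov's inequality.

Several ingredients are borrowed. From \cite{ALPT0,ALPT} we take the
idea of testing columns with small coefficients against those with large
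ones, and that of bounding $D$ by a multiple of the largest norm of an
$m$-column submatrix. Rounding a vector without loss in a form with zero
diagonal is a known device; Bilu and Linial \cite{BL} round to powers of
two for this purpose. Lattice discretizations of the sphere appear in
random matrix theory in \cite{FKS} and \cite{Liv}, among other places.
Expanding a quadratic form one variable at a time is standard in
martingale theory. What appears to be new is the combination of these
devices with an order of exposure that depends on the integer vector.

Section \ref{sec:notation} fixes the notation. In Section \ref{sec:RIP}
we state the estimate for $D$ and bound the isometry constant, and in
Section \ref{sec:poly} we deduce neighborliness. The estimate is proved
in Section \ref{sec:main}, which uses no result from the literature.

\section{Notation and preliminaries}\label{sec:notation}

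We write $|\cdot|$ both for the Euclidean norm and for cardinality. A
vector is \emph{$m$-sparse} if its support has at most $m$ elements, and
$U_m$ is the set of $m$-sparse unit vectors of $\R^N$. The
\emph{isometry constant} of an $n\times N$ matrix $T$ is
$$
\delta_m(T)=\sup_{z\in U_m}\bigl|\,|Tz|^2-1\bigr|.
$$

From now on $n,N\ge1$ are arbitrary unless stated otherwise, and the
columns $X_1,\dots,X_N$ of $A$ are independent random vectors in $\R^n$.
Put
$$
M=\max_{i\le N}|X_i|,\qquad
\Delta=\max_{i\le N}\Bigl|\frac{|X_i|^2}{n}-1\Bigr|.
$$
For $0<r\le2$, $\psi>0$ and $\lambda\in(0,1)$, the two hypotheses of
\cite{ALPT} are as follows.
\begin{itemize}
\item {\bf Condition $H_1(r,\psi)$:} for all $i\le N$ and $y\in S^{n-1}$
one has $\|\langle X_i,y\rangle\|_{\psi_r}\le\psi$, which means that
\begin{equation}\label{H1}
\E\exp\bigl(|\langle X_i,y\rangle|^r/\psi^r\bigr)\le2.
\end{equation}
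\item {\bf Condition $H_2(\lambda)$:}
$\PP\bigl(\Delta\ge(\sqrt2-1)/2\bigr)<\lambda$.
\end{itemize}
We do not need the $X_i$ to be centered. As in \cite{ALPT}, set
$$
A_m=\sup_{z\in U_m}|Az|,\qquad B_m^2=\sup_{z\in U_m}|D(z)|.
$$
The coordinate vectors belong to $U_m$, and
$|Az|^2=D(z)+\sum_iz_i^2|X_i|^2$. Hence
\begin{equation}\label{basic}
M\le A_m,\qquad A_m^2\le B_m^2+M^2,\qquad
\delta_m\Bigl(\frac A{\sqrt n}\Bigr)\le\frac{B_m^2}{n}+\Delta.
\end{equation}
Finally, we use throughout the exponent
$$
\rho=\max\{r/2,\;1-r/2\}.
$$

\section{Isometry constant}\label{sec:RIP}

\subsection{Estimating the off-diagonal part}

All our results follow from the next theorem, whose proof is given in
Section \ref{sec:main}.

\begin{thm}\label{thm:B}
Let $0<r\le2$, $1\le m\le N$ and $t\ge0$. Assume $H_1(r,\psi)$ and put
\begin{equation}\label{gamma}
\gamma=8\psi\Bigl(t+6m^\rho\log\frac{eN}{m}\Bigr)^{1/r}.
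\end{equation}
With probability at least $1-e^{-t}$,
$$
A_m\le M+\gamma\qquad\text{and}\qquad B_m^2\le\gamma(M+\gamma).
$$
\end{thm}

A particular choice of $t$ gives the form used in \cite{ALPT}.

\begin{cor}\label{cor:B}
Let $0<r\le2$ and $1\le m\le N$, and assume $H_1(r,\psi)$. For $K\ge1$
and $L\ge\log(eN/m)$ put
$$
B=C_0^{1/r}\psi K\,m^{q-1/2}L^{1/r},\qquad
q=\max\{1,1/r\},\quad C_0=2^{11}.
$$
Then
$$
\PP\bigl(B_m^2\ge\max\{B^2,MB\}\bigr)\le\exp(-2K^rm^\rho L).
$$
\end{cor}

\begin{proof}
Take $t=2K^rm^\rho L$. Since $\rho/r=q-1/2$ and $16\le256^{1/r}$, we
have $\gamma\le8\psi(8K^rm^\rho L)^{1/r}\le B/2$. Thus
$\gamma(M+\gamma)\le\frac34\max\{B^2,MB\}$.
\end{proof}

\noindent{\bf Remark.}
Let $\theta\in(0,1/4)$ and $L=\log(2N/(\theta m))$. Theorem 5.1 of
\cite{ALPT} asserts, for some absolute constant $C_0$ and with
$s=\max\{1-r,0\}$, that
$$
\PP\bigl(B_m^2\ge\max\{B^2,MB,24\theta M^2\}\bigr)
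\le(1+3\log m)\exp\bigl(-2K^rm^{(1+s)/2}L\bigr).
$$
As $\rho\ge(1+s)/2$, this is contained in Corollary \ref{cor:B}. The
term $24\theta M^2$ and the factor $1+3\log m$ are not needed, and for
$r>1$ the power of $m$ in the probability improves. The variant with a
parameter $0\le\ell\le\log_2m$, stated after that theorem, also follows.
Put $k=m/2^\ell$ and take $t=2K^rk\log(12eN/(\theta k))$ in Theorem
\ref{thm:B}. Then $t\le6K^rk\log(2N/(\theta k))$, so that
$$
2\gamma\le3072^{1/r}\psi K
\Bigl(k^{q}\log^{1/r}\frac{2N}{\theta k}+m^{q-1/2}L^{1/r}\Bigr),
$$
which is the threshold used there.

\subsection{Estimating the isometry constant}

\begin{thm}\label{thm:RIP}
Let $1\le r\le2$ and $1\le m\le N$, and assume $H_1(r,\psi)$. For
$K,K'\ge1$ and $L\ge\log(eN/m)$ put $\xi=\psi K+K'$ and
$u=\sqrt{m/n}\,L^{1/r}$. With probability at least
$$
1-\exp(-2K^rm^{r/2}L)-\PP(M\ge K'\sqrt n)
$$
we have
$$
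B_m^2\le C_0^2\xi^2\max\{u,u^2\}\,n,\qquad
\delta_m\Bigl(\frac A{\sqrt n}\Bigr)\le C_0^2\xi^2\max\{u,u^2\}+\Delta.
$$
\end{thm}

\begin{proof}
In Corollary \ref{cor:B} we have $B\le C_0\xi u\sqrt n$, and
$M<K'\sqrt n$ implies $M\le\xi\sqrt n$. This gives the first bound. The
second follows from \eqref{basic}.
\end{proof}

\noindent{\bf Remarks.}
{\bf 1)} For $L=\log(2N/(\theta m))$, the hypothesis of
\cite[Theorem 3.2]{ALPT} reads $u\le\theta<1/4$. We obtain its
conclusion, $B_m^2\le C_0^2\xi^2\theta n$.

{\bf 2)} For $m\le n$ and $L=\log\bigl(eN/(m\sqrt{m/n})\bigr)$ we obtain
\cite[Theorem 3.3]{ALPT} in the range $u\le1$, which is the range
relevant to the RIP. That theorem is stated with $u$ in place of
$\max\{u,u^2\}$, but for large $u$ the square cannot be omitted. Indeed,
take $r=2$, $m=n$, $N=n2^n$, $K=1$, $K'=2$, and let the $X_i$ be uniform
on $\{-1,1\}^n$. Then $\xi$ is bounded, $\Delta=0$, and $u$ is of order
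$\sqrt n$. However, some $n$ columns coincide, so
$\delta_n(A/\sqrt n)\ge n-1$.

\section{Faces of random polytopes}\label{sec:poly}

\subsection{Neighborly polytopes}

We pass from the RIP to geometry by the same two deterministic results
as \cite{ALPT}.

\begin{thm}\label{thm:CD}
Let $A$ be an $n\times N$ matrix and let $2m\le n\le N$.
\begin{itemize}
\item[i)] {\rm(Cand\`es \cite{Can})} If
$\delta_{2m}(A/\sqrt n)<\sqrt2-1$, then every $m$-sparse $z$ is the
unique minimizer of the $\ell_1$ norm on $\{x:Ax=Az\}$.
\item[ii)] {\rm(Donoho \cite[Theorem 1]{Don})} If the conclusion of i)
holds, then $K(A)$ has $2N$ vertices and is $m$-centrally-neighborly.
\end{itemize}
\end{thm}

In this situation $K^+(A)$ is $m$-neighborly, because a face of $K(A)$
spanned by some of the $X_i$ lies in $K^+(A)\subset K(A)$ and is
therefore a face of $K^+(A)$.

\begin{thm}\label{thm:neigh}
There is an absolute constant $c>0$ with the following property. Let
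$1\le m\le n\le N$, $1\le r\le2$ and $\psi\ge1$. Assume $H_1(r,\psi)$,
$H_2(\lambda)$ and
$$
m\le\frac{cn}{\psi^2\log^{2/r}(e\psi^2N/n)}.
$$
Then, with probability larger than
$1-\lambda-\exp\bigl(-c(n/\psi^2)^{r/2}\bigr)$, the polytope $K^+(A)$ is
$m$-neighborly and $K(A)$ is $m$-centrally-neighborly.
\end{thm}

\begin{proof}
Choose $c$ so that $c+30(2c)^{1/4}\le80^{-2}$. Put $\nu=n/\psi^2$,
$H=\log(eN/\nu)\ge1$ and $x=2m/\nu$. By assumption
$x\le2cH^{-2/r}\le1$, and in particular $2m\le\nu\le n$. Using
$\log(1/x)\le4x^{-1/4}$, we get
$$
(2m)^{r/2}\log\frac{eN}{2m}
=\nu^{r/2}x^{r/2}\Bigl(H+\log\frac1x\Bigr)\le5(2c)^{1/4}\nu^{r/2}.
$$
Apply Theorem \ref{thm:B} with $2m$ in place of $m$ and $t=c\nu^{r/2}$.
Then $\gamma\le8\cdot80^{-2/r}\sqrt n\le0.1\sqrt n$. By $H_2(\lambda)$,
outside an event of probability less than $\lambda$ we have
$\Delta<0.21$, and so $M\le1.1\sqrt n$. Hence, with the required
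probability, \eqref{basic} gives
$$
\delta_{2m}(A/\sqrt n)\le0.1\,(1.1+0.1)+0.21<\sqrt2-1,
$$
and Theorem \ref{thm:CD} applies.
\end{proof}

This contains \cite[Theorem 4.3]{ALPT}, where the range is
$m\le cn/\bigl(\psi^4\log^{2/r}(C\psi^6N/n)\bigr)$ and the probability
is $1-2\lambda-C\exp(-c\sqrt n/\psi^2)$. To compare the probabilities,
note that $\nu\ge1$ above, so $\nu^{r/2}\ge\sqrt n/\psi^2$.

\subsection{Examples}

Conditions $H_1$ and $H_2$ are verified in \cite[Section 3.2]{ALPT}, in
suitable ranges of $N$, for three models: isotropic log-concave columns
($r=1$), independent centered $\psi_r$ entries of variance one, and
$\psi_r$ columns of length $\sqrt n$. Those verifications concern one
column at a time and do not involve $B_m$. Theorems \ref{thm:RIP} and
\ref{thm:neigh} therefore apply to the same models.

\section{Main technical result}\label{sec:main}

We prove the following inequality between $B_m$ and $A_m$.

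\begin{thm}\label{thm:main}
Let $0<r\le2$, $1\le m\le N$ and $t\ge0$. Assume $H_1(r,\psi)$ and
define $\gamma$ by \eqref{gamma}. With probability at least $1-e^{-t}$,
$$
B_m^2\le\gamma A_m.
$$
\end{thm}

\subsection{Proof of Theorem \ref{thm:B}}

If $B_m^2\le\gamma A_m$, then \eqref{basic} gives
$A_m^2\le\gamma A_m+MA_m$. Hence $A_m\le M+\gamma$, and then
$B_m^2\le\gamma(M+\gamma)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For $1\le k\le m$ let
$$
W_k=\{w\in\Z^N:\ |\supp w|=k,\ |w|\le2\sqrt m\}.
$$

\noindent{\bf Step 1: rounding.}
\emph{For every realization of $A$ and every $z\in U_m$ there is
$w\in\{0\}\cup W_1\cup\dots\cup W_m$ such that}
\begin{equation}\label{round}
m|D(z)|\le|D(w)|.
\end{equation}

The form $D$ has no square terms, so $|D|$ is the modulus of an affine
function of each single coordinate. Starting from $\sqrt m\,z$, we can
therefore replace the non-integer coordinates, one after another, by
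their floor or their ceiling without decreasing $|D|$. Zero coordinates
are left alone, and at most $m$ coordinates move, each by less than $1$.
The resulting vector $w$ is $m$-sparse and satisfies $|w|\le2\sqrt m$.

\medskip
\noindent{\bf Step 2: the union bound.}
Given $w\in W_k$, list its support as $i_1,\dots,i_k$ so that
$|w_{i_1}|\ge\dots\ge|w_{i_k}|$, with the smaller index first in case of
a tie. Let $w^{(j)}$ be obtained from $w$ by keeping the coordinates
$i_1,\dots,i_j$ and setting the others to zero, so that $w^{(0)}=0$. For
$1\le j\le k$ define
$$
Y_j(w)=\frac{|\langle X_{i_j},Aw^{(j-1)}\rangle|}{\psi\,|Aw^{(j-1)}|},
$$
with $0/0=0$. Put $b_j=\log(16Nm/j^2)$ for $1\le j\le m$. We claim that
\emph{with probability at least $1-e^{-t}$,}
\begin{equation}\label{partial}
\sum_{j=1}^{l}\bigl(Y_j(w)^r-b_j\bigr)\le t
\qquad\text{for all }1\le l\le k\le m\text{ and }w\in W_k.
\end{equation}

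It suffices to treat $l=k$, because $w^{(l)}\in W_l$ and
$Y_j(w^{(l)})=Y_j(w)$ for $j\le l$. Fix $w\in W_k$; the order
$i_1,\dots,i_k$ is then deterministic. The vector $Aw^{(j-1)}$ and the
variables $Y_1(w),\dots,Y_{j-1}(w)$ are functions of
$X_{i_1},\dots,X_{i_{j-1}}$, and $X_{i_j}$ is independent of these
columns. Applying \eqref{H1} conditionally for $j=k,k-1,\dots,1$, we get
$$
\E\exp\Bigl(\sum_{j=1}^kY_j(w)^r\Bigr)\le2^k.
$$

Next we count. A vector $w\in W_k$ satisfies
$\sum_i|w_i|\le\sqrt k\,|w|\le2m$. It is determined by its support, its
signs, and the partial sums of the moduli of its non-zero coordinates,
read from left to right. These partial sums form a $k$-element subset of
$\{1,\dots,2m\}$. Hence
$$
|W_k|\le\binom Nk2^k\binom{2m}k\le\frac{(4Nm)^k}{(k!)^2}
=4^{-k}e^{b_1+\dots+b_k}.
$$
By Markov's inequality, \eqref{partial} fails with probability at most
$$
\sum_{k=1}^m|W_k|\,2^ke^{-t-b_1-\dots-b_k}
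\le e^{-t}\sum_{k=1}^m2^{-k}\le e^{-t}.
$$

\medskip
\noindent{\bf Step 3: summation by parts.}
Fix a realization satisfying \eqref{partial} and a vector $w\in W_k$.
Write $Y_j=Y_j(w)$ and $a_j=|w_{i_j}|/|w|$, so that
$1\ge a_1\ge\dots\ge a_k>0$ and $\sum_ja_j^2=1$. Since
$|Aw^{(j-1)}|\le A_m|w|$ and $|w|^2\le4m$,
\begin{equation}\label{expand}
|D(w)|=2\Bigl|\sum_{j=1}^kw_{i_j}\langle X_{i_j},Aw^{(j-1)}\rangle\Bigr|
\le8m\psi A_m\sum_{j=1}^ka_jY_j.
\end{equation}
Let $p=\min\{r,2-r\}\in[0,1]$, so that $\rho=1-p/2$. Then
\begin{equation}\label{abel}
\Bigl(\sum_{j=1}^ka_jY_j\Bigr)^r\le\sum_{j=1}^ka_j^pY_j^r
\le t+\sum_{j=1}^ka_j^pb_j.
\end{equation}
For $r\le1$ the first inequality is the subadditivity of $x\mapsto x^r$.
For $r\ge1$ it is Jensen's inequality for the numbers $Y_j/a_j$ with
weights $a_j^2$. For the second inequality, put $c_j=a_j^p$ for $j\le k$
and $c_{k+1}=0$. This sequence is non-increasing, so \eqref{partial}
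gives
$$
\sum_{j=1}^kc_j(Y_j^r-b_j)
=\sum_{l=1}^k(c_l-c_{l+1})\sum_{j=1}^l(Y_j^r-b_j)\le c_1t\le t.
$$

It remains to estimate the last sum in \eqref{abel}. We have
$b_j=\log(16N/m)+2\log(m/j)$ and
$\sum_{j\le m}\log^2(m/j)\le\int_0^m\log^2(m/x)\,dx=2m$. By the triangle
inequality,
$$
\Bigl(\sum_{j=1}^mb_j^2\Bigr)^{1/2}
\le\sqrt m\Bigl(\log\frac{16N}{m}+2\sqrt2\Bigr)
\le6\sqrt m\,\log\frac{eN}{m}.
$$
H\"older's inequality gives $\sum_ja_j^{2p}\le m^{1-p}$. So, by the
Cauchy--Schwarz inequality,
$$
\sum_{j=1}^ka_j^pb_j\le6m^{\rho}\log\frac{eN}{m}.
$$
Now \eqref{expand} and \eqref{abel} show that $|D(w)|\le m\gamma A_m$
for every $w\in W_1\cup\dots\cup W_m$, and the same is trivially true
for $w=0$. By \eqref{round}, $B_m^2\le\gamma A_m$. \qed

\subsection{Optimality of estimates}

For $1\le r\le2$, Theorem \ref{thm:B} gives
$$
A_m\le M+8\psi\,t^{1/r}+48\psi\sqrt m\,\log^{1/r}\frac{eN}{m}
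$$
with probability at least $1-e^{-t}$. The order of the last term cannot
be lowered in general; see \cite[Section 5.3]{ALPT} for $r=1$ and
\cite[Section 2]{GLPT} for $1\le r\le2$. For $r<1$ our bound has the
same power $m^{1/r-1/2}$ as \cite[Theorem 5.1]{ALPT}. In that range
\cite{GLPT} reduces the power to $m^{1/2}$, with a different probability
estimate. We do not reprove that refinement here.

\begin{thebibliography}{99}

\bibitem{ALPT0}
R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann,
Quantitative estimates of the convergence of the empirical covariance
matrix in log-concave ensembles, \emph{J. Amer. Math. Soc.} 23 (2010),
535--561.

\bibitem{ALPT}
R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann,
Restricted isometry property of matrices with independent columns and
neighborly polytopes by random sampling, \emph{Constr. Approx.} 34
(2011), 61--88. Statements and numbering are quoted from
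arXiv:0904.4723.

\bibitem{BM}
D. Bartl and S. Mendelson, Random embeddings with an almost Gaussian
distortion, arXiv:2106.15173.

\bibitem{BL}
Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral
gap, \emph{Combinatorica} 26 (2006), 495--519.

\bibitem{Bou}
J. Bourgain, Random points in isotropic convex sets, in \emph{Convex
Geometric Analysis}, MSRI Publ. 34, Cambridge Univ. Press, 1999, 53--58.

\bibitem{Can}
E. J. Cand\`es, The restricted isometry property and its implications
for compressed sensing, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008),
589--592.

\bibitem{DHUW}
T. Diao, X. Hu, V. V. Ulyanov and H. Wang, Uniform concentration for
$\alpha$-subexponential random operators, arXiv:2603.09487.

\bibitem{Don}
D. L. Donoho, Neighborly polytopes and sparse solutions of
underdetermined linear equations, Technical report, Department of
Statistics, Stanford University, 2005.

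\bibitem{FKS}
J. Friedman, J. Kahn and E. Szemer\'edi, On the second eigenvalue in
random regular graphs, \emph{Proc. 21st ACM Symposium on Theory of
Computing} (1989), 587--598.

\bibitem{GLPT}
O. Gu\'edon, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, On the
interval of fluctuation of the singular values of random matrices,
\emph{J. Eur. Math. Soc.} 19 (2017), 1469--1505; arXiv:1509.02322.

\bibitem{Liv}
G. V. Livshyts, The smallest singular value of heavy-tailed not
necessarily i.i.d. random matrices via random rounding,
arXiv:1811.07038.

\bibitem{MP}
S. Mendelson and G. Paouris, On the singular values of random matrices,
\emph{J. Eur. Math. Soc.} 16 (2014), 823--834.

\bibitem{PV}
Y. Plan and R. Vershynin, Random matrices acting on sets: independent
columns, arXiv:2502.16827.

\bibitem{Tal}
M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes},
Springer, 2014.

\bibitem{Tik}
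K. Tikhomirov, Sample covariance matrices of heavy-tailed distributions,
\emph{Int. Math. Res. Not.} (2018), 6254--6289; arXiv:1606.03557.

\end{thebibliography}

\end{document}
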